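# The Asymptotic Number of Interference Alignment Solutions for the K-User MIMO Channel with Any Number of Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $K$-user MIMO interference channel with as many alignment equations as variables has finitely many linear interference alignment (IA) solutions. González, Beltrán and Santamaría expressed their number as a high-dimensional integral and found its growth rate for one stream per user. We evaluate this number asymptotically for any number $d$ of streams. For symmetric networks we give an explicit formula whose relative error tends to zero as $K\to\infty$, uniformly in $d$ and in the numbers of antennas. For asymmetric networks satisfying a balance condition we give a formula with vanishing relative error when $d=o(\sqrt K)$. For square symmetric networks and every $K\ge4$, the count is $\exp((c_K+o(1))d^2)$ as $d\to\infty$, and we determine $c_K$.

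## I. Introduction

Interference alignment [2] confines the interference at each receiver to a small subspace. For a MIMO channel with constant generic coefficients, it is a system of bilinear equations. When the numbers of equations and variables agree, the number $\mathcal N$ of solutions is finite and independent of the channel. This number governs the gain available from selecting the best solution [3].

Several exact expressions for $\mathcal N$ are known. The main theorem of [1] writes it as a scaled average of a squared determinant, to be estimated by Monte Carlo integration. Schubert calculus writes it as a sum of products of Littlewood–Richardson coefficients [4], [5]. It is also the dimension of a space of quiver semi-invariants [6]. None of these expressions shows how large $\mathcal N$ is.

For three users, symmetric counts are given in [4]. For more users, as far as we know, asymptotics are available only with one stream per user. In that case $\mathcal N$ counts digraphs with given degrees, and [1] obtains the growth rate of $\log\mathcal N$ from permanent bounds. Precise digraph asymptotics are due to Greenhill and McKay [7] and to Liebenau and Wormald [8]; see also [9].

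The main contribution of this paper is an asymptotic evaluation of the integral of [1] for multi-beam networks. Theorem 1 treats asymmetric networks. Theorem 2 treats symmetric networks, with no restriction on how $d$ or the antenna ratio vary with $K$. Theorem 3 gives the exact exponent in $d$ for square networks with any fixed $K\ge4$.

The proofs start from an oscillatory integral over unitary groups, as the saddle-point method of McKay and Wormald [10] does for circles. The new difficulty is cancellation of size $e^{\Theta(d^2)}$. We remove it with a complex version of Shcherbina's change of variables [11]; one-matrix integrals with complex potentials are treated by other means in [12]. The elliptic parametrization of the saddle point follows the approach used for the $O(n)$ matrix model [13].

Section II describes the model. Section III states the main results, and Section IV treats special cases. Section V compares the formulas with known counts. The proofs of the theorems are in the appendices.

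## II. System model and background material

### A. Linear IA

User $k$ has $M_k$ transmit antennas, $N_k$ receive antennas and $d_k$ streams. The channel matrices $H_{kl}$ are generic. A solution is a choice of full-rank precoders $V_l$ and decoders $U_k$, each taken up to its column space, with
$$U_k^TH_{kl}V_l=0,\qquad k\ne l.\tag{1}$$

We call the $2K$ transmitters and receivers *nodes*, and write $v\sim w$ when $v,w$ form an interfering link. Node $v$ has $d_v$ streams and $d_v+m_v$ antennas. We always assume that variables and equations balance:
$$\sum_vd_vm_v=\sum_{\rm links}d_vd_w.$$
For the symmetric network $(M\times N,d)^K$ this reads $M+N=(K+1)d$.

### B. Counting solutions: a brief review

The formula of [1] is $\mathcal N=C\,E|\det\Psi|^2$, where $\Psi$ is the Jacobian of (1) at a random point of the solution variety and $C$ is explicit. We will use the following standard form of the Schubert calculus count [4], [5].

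**Lemma 1.** Let $x_{v1},\dots,x_{vd_v}$ be the eigenvalues of independent Haar unitary matrices, one for each node. Then
$$\mathcal N=E\Big[\prod_{\rm links}\prod_{i,j}(x_{vi}+x_{wj})\prod_{v,i}x_{vi}^{-m_v}\Big].\tag{2}$$

*Proof.* The equations (1) define a generic section of a globally generated bundle on a product of Grassmannians, so $\mathcal N$ is the degree of its top Chern class. In Chern roots, this class is the first product in (2). Integration over the Grassmannian of $v$ extracts the coefficient of the rectangular Schur polynomial $\prod_ix_{vi}^{m_v}$. Schur polynomials are orthonormal for Haar measure. ∎

## III. The number of solutions of large networks

### A. Preliminaries

Let $d=\max_kd_k$. A network is *$\epsilon$-balanced* if $d_k\ge\epsilon d$ for all $k$ and there are $z_v>0$ such that the numbers $\lambda_{vw}=z_v/(z_v+z_w)$ satisfy
$$\lambda_{vw}\ge\epsilon\quad(v\sim w),\qquad\sum_{w\sim v}d_w\lambda_{vw}=m_v\quad\text{for all }v.\tag{3}$$
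One can read $\lambda_{vw}$ as the share of a link's equations solved by $v$. The shares are found by maximizing the concave function
$$\mathcal H=\sum_{\rm links}d_vd_w\,h(\lambda_{vw})$$
under the equalities in (3), where $h$ is the binary entropy in nats.

Put $A_{vw}=\lambda_{vw}\lambda_{wv}$ on links and $A_{vw}=0$ otherwise, and let $a_v=\sum_wd_wA_{vw}$. Let $\mathcal T$ be any cofactor of the $2K\times2K$ Laplacian with weights $d_vd_wA_{vw}$, and set
$$Z=\sqrt{\frac{2\pi}{\mathcal T}}\prod_v\frac{\sqrt{a_vd_v}\;1!\,2!\cdots(d_v-1)!}{(2\pi)^{d_v/2}\,a_v^{d_v^2/2}}.$$

Given real variables $\theta_{vi}$, write $\vartheta=\theta_{vi}-\theta_{wj}$, and let $\sum^*$ run over all links and all $i,j$. Define
$$\mathcal C=E\Big[\tfrac1{24}{\sum}^*A_{vw}(1-6A_{vw})\vartheta^4-\tfrac1{72}\Big({\sum}^*A_{vw}(1-2\lambda_{vw})\vartheta^3\Big)^2-\tfrac1{12}\sum_v\sum_{i<j}(\theta_{vi}-\theta_{vj})^2\Big].$$
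The expectation is over the hyperplane $\sum\theta_{vi}=0$, with density proportional to
$$\prod_v\prod_{i<j}(\theta_{vi}-\theta_{vj})^2\exp\Big(-\tfrac12{\sum}^*A_{vw}\vartheta^2\Big).$$
This is the eigenvalue law of jointly Gaussian Hermitian matrices. Wick's rule therefore computes $\mathcal C$ from the pseudoinverse of the same Laplacian.

For a symmetric network with $M,N\ge2d$, write
$$r=K-1,\quad m=M-d,\quad n=N-d,\quad\mu=m/d,\quad\nu=n/d,$$
so that $\mu+\nu=r$. Let
$$\mathrm{PP}=\prod_{i=1}^d\prod_{j=1}^m\frac{n+i+j-1}{i+j-1},\qquad\mathcal N_0=\mathrm{PP}^{2K}\Big/\binom{Krd^2}{Kmd}.$$
Here PP is MacMahon's number of plane partitions in a $d\times m\times n$ box. For $K\ge4$, let $q>1$ solve $q+1/q=r$, and put
$$\omega_k=\frac{\pi k}{\log q},\qquad\tau=\frac12\log\frac{q\nu-1}{q\mu-1},$$
$$\Phi=\frac{4(\mu\nu-1)}{r-2}\sum_{k=1,3,5,\dots}\frac{\cosh\pi\omega_k-\cos2\omega_k\tau}{k(1+\omega_k^2)\sinh\pi\omega_k}.\tag{4}$$
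Finally, with $\psi(x)=(x+1)^2\log(x+1)-x(x+1)\log x$, let
$$\Phi_0=\psi(r)-\psi(\mu)-\psi(\nu),\qquad\mathcal E=K(\Phi-\Phi_0).$$

### B. Main results

**Theorem 1.** For every $\epsilon>0$ and all sufficiently large $K$, every $\epsilon$-balanced network satisfies
$$\log\mathcal N=\mathcal H+\log Z+\mathcal C+O\big(d^2/K+K^{-1/3}\big),\qquad\mathcal C=O(d^2).$$
The threshold on $K$ and the implied constants depend only on $\epsilon$.

*Proof.* See Appendix B.

For symmetric networks, both the balance condition and the error $d^2/K$ can be removed.

**Theorem 2.** As $K\to\infty$, uniformly over all $d\ge1$ and all $M,N\ge2d$ with $M+N=(K+1)d$,
$$\mathcal N=(1+o(1))\,\mathcal N_0\,e^{d^2\mathcal E},\qquad\mathcal E=-\tfrac12+O(1/K).\tag{5}$$

*Proof.* See Appendix C.

**Remark 1.** When $d=o(\sqrt K)$, (5) becomes the closed form
$$\mathcal N\sim e^{-d^2/2}\,\mathrm{PP}^{2K}\Big/\binom{K(K-1)d^2}{K(M-d)d}.\tag{6}$$

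**Remark 2.** For fixed $K$ and $\mu$ we have $d^{-2}\log\mathcal N_0\to K\Phi_0$. The uniformity in (5) therefore gives an absolute constant $K_0$ such that
$$\lim_{d\to\infty}d^{-2}\log\mathcal N=K\Phi\tag{7}$$
for every fixed $K\ge K_0$ and all rational $\mu,\nu\ge1$ with $\mu+\nu=r$.

### C. Example: the $(5\times5,2)^4$ system

Here $r=3$, $\mu=\nu=3/2$ and $\mathrm{PP}=175$, so $\mathcal N_0=175^8/\binom{48}{24}\approx27\,278$. We find $\Phi=0.45307$, $\Phi_0=0.58472$ and $\mathcal E=-0.5266$. Formula (5) gives 3319, and (6) gives 3692. The known count is 3700 [1], [4].

## IV. Special cases

### A. The square symmetric case

When $M=N$, the threshold $K_0$ is not needed.

**Theorem 3.** For every $K\ge4$, the limit (7) holds for the networks with $M=N=(K+1)d/2$.

*Proof.* See Appendix D.

The limit is $1.8123$ for four users and $4.7479$ for five. For three users, by contrast, $\mathcal N=\binom{2d}d$ [4].

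### B. Fewer than $2d$ antennas

Every other symmetric network is either trivial or has the same count as one covered by Theorem 2. Write the count as $\mathcal N(d,m)$. Inverting the receive eigenvalues in (2) shows that
$$\mathcal N(d,m)=\Lambda\Big[\prod_{k\ne l}\prod_{i,j}(1+x_{li}y_{kj})\Big],\tag{8}$$
where $\Lambda$ extracts the coefficient of the Schur function $s_{(m^d)}$ in each of the $2K$ alphabets.

Conjugating all partitions preserves this product, so $\mathcal N(d,m)=\mathcal N(m,d)$. Exchanging transmitters and receivers gives $\mathcal N(d,m)=\mathcal N(d,rd-m)$. These are the usual reflection symmetries of quiver theory.

Now replace $m$ by $\min(m,rd-m)$. If $m<0$ the count is 0, and if $m=0$ it is 1. If $m\ge d$, Theorem 2 applies. Otherwise exchange $d$ and $m$ and repeat; the process stops because $d$ decreases. For example, $(3\times9,2)^5$ reduces to $(3\times3,1)^5$ and has exactly 216 solutions.

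### C. The single-beam case

For $d=1$ we have $\mathrm{PP}=\binom{K-1}{M-1}$, and (6) recovers the known formula for regular digraphs [7], [8].

## V. Numerical experiments

The table compares (5) with counts from [1] that are exact or have a reported error of at most 7%.

| Network | $\mathcal E$ | Formula (5) | Count in [1] |
|---|---|---|---|
| $(3\times3,1)^5$ | −0.5161 | 195 | 216 |
| $(4\times5,1)^8$ | −0.5061 | $7.02\cdot10^8$ | 749 649 145 |
| $(4\times6,2)^4$ | −0.5346 | 772 | 973 ± 7% |
| $(5\times5,2)^4$ | −0.5266 | 3319 | 3700 ± 0.1% |
| $(6\times6,2)^5$ | −0.5161 | $3.44\cdot10^8$ | $3.88\cdot10^8$ ± 0.7% |
| $(10\times10,4)^4$ | −0.5266 | $1.17\cdot10^{13}$ | $1.39\cdot10^{13}$ ± 6.8% |

## VI. Conclusion

We have determined the number of IA solutions of symmetric networks up to a factor $1+o(1)$ as $K\to\infty$, whatever the numbers of streams and antennas. We have also treated balanced asymmetric networks.

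We conjecture that (7) holds for every $K\ge4$. It remains unproved when $M\ne N$ and $K<K_0$, and we have not computed $K_0$. Unbalanced asymmetric networks are also not covered.

## Appendix A. Mathematical preliminaries

Auxiliary notation is local to each appendix. The letters $c,C$ denote positive constants that may change between occurrences.

### A. Norms and concentration

For a power series put $\|f\|_R=\sum|f_j|R^j$, and similarly in two variables. This is a Banach algebra norm. The operator $\mathsf Sf=(f(x)-f(0))/x$ has norm $1/R$. We use three known facts.

- **(P1)** For a density $e^{-V}$ on a convex set with $\nabla^2V\ge b^{-2}$, every 1-Lipschitz $f$ satisfies $P(|f-Ef|>s)\le2e^{-s^2/2b^2}$ (the Bakry–Émery criterion; see [14]).
- **(P2)** For a centered random vector $X$ with this concentration property, $X^TwX-E[X^TwX]$ has subexponential norm at most $Cb^2\|w\|_F$ [15, Theorem 2.3].
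- **(P3)** The expected spectral distribution of a $d\times d$ GUE matrix is within Kolmogorov distance $C/d$ of the semicircle law [16].

### B. The value of the saddle point

For probability measures $\rho,\sigma$ on $\mathbb C^*$, let $\phi_\rho(z)=\int\log|z-x|\,d\rho(x)$ and
$$I(\rho,\sigma)=\int\phi_\rho\,d\rho+\int\phi_\sigma\,d\sigma+r\int\phi_\rho\,d\sigma-(1+\mu)\phi_\rho(0)-(1+\nu)\phi_\sigma(0).$$
Put $\gamma=(\mu\nu-1)/(r-2)$ and
$$g=\int\frac{z\,d\rho(x)}{z-x}-\frac{\nu-1}{r-2},\qquad\tilde g=\int\frac{z\,d\sigma(y)}{z-y}-\frac{\mu-1}{r-2},\qquad\zeta=\frac{q^{-1/2}g+q^{1/2}\tilde g}{\sqrt\gamma}.$$

**Lemma 2.** Let $\rho,\sigma$ be supported on disjoint analytic arcs $\Gamma_1,\Gamma_2$, with $g,\tilde g$ bounded and continuous up to each side of the arcs. Assume the saddle-point equations
$$g_++g_-+r\tilde g=0\ \text{ on }\Gamma_1,\qquad\tilde g_++\tilde g_-+rg=0\ \text{ on }\Gamma_2.\tag{9}$$
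If $\zeta$ has winding number $\pm1$ around $\Gamma_1$, then $I(\rho,\sigma)=\Phi$.

*Proof.* By (9), the function $g^2+rg\tilde g+\tilde g^2$ has no jumps. It is therefore constant, and its value at 0 is $\gamma$. Hence
$$1/\zeta=(q^{1/2}g+q^{-1/2}\tilde g)/\sqrt\gamma.\tag{10}$$
Equations (9) now give $\zeta_+\zeta_-=-1/q$ on $\Gamma_1$ and $\zeta_+\zeta_-=-q$ on $\Gamma_2$.

Expanding in Fourier series in $\arg z$ gives the identity
$$\log|x-y|-\log|x|\operatorname{Re}\frac x{x-y}-\log|y|\operatorname{Re}\frac y{y-x}=-\frac1\pi\int\operatorname{Im}\frac z{z-x}\operatorname{Im}\frac z{z-y}\,\frac{d^2z}{|z|^2}.$$
Integrate it against $\rho\otimes\rho+\sigma\otimes\sigma+r\rho\otimes\sigma$. By (9) and (10),
$$I=-\frac\gamma\pi\int\operatorname{Im}\zeta\,\operatorname{Im}\zeta^{-1}\frac{d^2z}{|z|^2}=\frac\gamma\pi\int\sin^2(\arg\zeta)\frac{d^2z}{|z|^2}.\tag{11}$$

Let $u=\log\zeta$ and $\ell=\log q$. The differential $du$ changes sign across the arcs, so it is holomorphic on the double cover branched at their endpoints. Its periods are $\pm2\pi i$ and, modulo $2\pi i$, $\pm2\ell$. Thus $u$ identifies the cover with $\mathbb C/(2\ell\mathbb Z+2\pi i\mathbb Z)$, and the sheets are exchanged by $u\mapsto\ell+i\pi-u$.

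The elliptic function $f=d\log z/du$ is odd under this exchange. Since $\zeta(\infty)=e^\tau$ and $\zeta(0)=-e^{-\tau}$, it has residue 1 at $i\pi-\tau$ and $\ell+\tau$, and residue $-1$ at $\tau$ and $\ell+i\pi-\tau$. These properties determine $f$. In particular, $f(u+\ell)=-f(u)$ and $f(\bar u)=\overline{f(u)}$.

On $0<\operatorname{Im}u<\pi$, write $f=\sum_{k\ \rm odd}c_ke^{i\omega_ku}$. Shifting the integral for $c_k$ by $2\pi i$ and collecting residues gives
$$|c_k|^2=\frac{2\pi^2e^{\pi\omega_k}(\cosh\pi\omega_k-\cos2\omega_k\tau)}{\ell^2\sinh^2\pi\omega_k}.$$
By Parseval's identity, the last integral in (11) equals
$$2\ell\sum_{k\ \rm odd}|c_k|^2\int_0^\pi e^{-2\omega_ks}\sin^2s\,ds=\ell\sum_{k\ \rm odd}|c_k|^2\frac{e^{-\pi\omega_k}\sinh\pi\omega_k}{\omega_k(1+\omega_k^2)}.$$
Pairing $k$ with $-k$ gives (4). ∎

## Appendix B. Proof of Theorem 1

Constants depend only on $\epsilon$. Let $D=\sum_vd_v\asymp Kd$, $t_0=K^{-1/2}$ and $R=\log K$.

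### A. Removing the rotation

Move the contours in (2) to $x_{vi}=z_ve^{i\theta_{vi}}$, and put
$$\varphi_{vw}(\theta)=\log(1-\lambda_{vw}+\lambda_{vw}e^{i\theta})-i\lambda_{vw}\theta.$$
By (3), $\mathcal N=e^{\mathcal H}\int_{[-\pi,\pi]^D}F$, where
$$F=\exp\Big({\sum}^*\varphi_{vw}(\vartheta)\Big)\prod_v\frac{\prod_{i<j}4\sin^2\frac{\theta_{vi}-\theta_{vj}}2}{d_v!\,(2\pi)^{d_v}}.$$

Let $\|a\|$ be the distance from $a$ to $2\pi\mathbb Z$. For real $a$ and complex $|b|\le1$,
$$|e^{\varphi_{vw}(a+b)}|\le e^{-c\|a\|^2+C|b|^2}.\tag{12}$$
Any two nodes on the same side have $K-2$ common neighbors, so
$${\sum}^*\|\vartheta\|^2\ge cDQ,\qquad Q=\min_t\sum\|\theta_{vi}-t\|^2.\tag{13}$$
Comparison with a GUE integral now gives $\int|F|\le Ze^{CKd^2}$. It also shows that the set $Q>C_1d$ contributes at most $Ze^{-2Kd^2}$ when $C_1$ is large.

Choose a smooth periodic function $s$ with $s(\theta)=\theta$ on $[-2,2]$. Let $S=\sum s(\theta_{vi})$ and $S'=\sum s'(\theta_{vi})$. Let $\mathcal R$ be the set where more than half of the angles lie in $[-1,1]$, and put
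$$\chi=1_{\mathcal R}\,S'\,e^{-S^2/2}/\sqrt{2\pi}.$$

Suppose $\sum\theta_{vi}^2\le C_1d$. Then $\theta+t$ lies in $\mathcal R$ for $|t|\le1/2$ and outside $\mathcal R$ for $3/2\le|t|\le\pi$. Also $S(\theta+t)=Dt+o(D)$ for $|t|\le3/2$. Hence $\int_{-\pi}^\pi\chi(\theta+t)\,dt=1+O(e^{-cD^2})$ whenever $Q\le C_1d$. This integral is always $O(D)$, and $F$ is rotation invariant, so
$$\int F=2\pi\int F\chi+O(Ze^{-Kd^2}).\tag{14}$$

On $\mathcal R$ we also have
$${\sum}^*\|\vartheta\|^2+S^2\ge cD\sum\theta_{vi}^2.\tag{15}$$
This follows from (13) unless $Q/D$ is small. In that case the minimizing $t$ has $|t|\le3/2$ and $S=Dt+O(\sqrt{DQ})$, which again gives (15).

### B. A change of variables

Put $\theta=t_0u$. Near the origin, $F\chi$ is a constant multiple of $F_{t_0}(u)$, where
$$F_t=\prod_v\prod_{i<j}\Big(\frac2t\sin\frac{t(u_{vi}-u_{vj})}2\Big)^2\exp\Big({\sum}^*\frac{\varphi_{vw}(t(u_{vi}-u_{wj}))}{Kt^2}-\frac{(\sum u_{vi})^2}{2K}\Big).$$
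With the constants of (14), the integral of $F_0$ over $\mathbb R^D$ equals $Z$. This follows by splitting each $u_v$ into its mean and its traceless part.

Let $P$ be the probability measure proportional to $F_0$. Let $\rho_v$ be the centered semicircle law of variance $Kd_v/a_v$, and put $\eta_v=\sum_i\delta_{u_{vi}}-d_v\rho_v$.

Substitute $u_{vi}\mapsto T_v(u_{vi})$, where $T_v(u)=u+g_v(u)$. Including the Jacobian, $F_t$ becomes
$$F_0\exp\sum_{v,w}\sum_{i,j}W_{vw}(u_{vi},u_{wj}),$$
where, with $\Delta=T_v(u)-T_w(u')$,
$$W_{vw}=1_{v=w}\log\frac{2\sin(t\Delta/2)}{t(u-u')}+\frac{1_{v\sim w}}{2K}\Big[\frac{\varphi_{vw}(t\Delta)}{t^2}+\frac{A_{vw}}2(u-u')^2\Big]-\frac{T_v(u)T_w(u')-uu'}{2K}.$$
We choose $g$ so that, for every $v$,
$$-\frac{2K}{a_v}\,\mathsf S\sum_wd_w\int W_{vw}(\cdot,u')\,d\rho_w(u')=0.\tag{16}$$
The terms linear in $\eta$ then vanish, and the exponent becomes $\mathcal F(t)+Y_t$, where
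$$\mathcal F(t)=\sum_{v,w}d_vd_w\iint W_{vw}\,d\rho_v\,d\rho_w,\qquad Y_t=\sum_{v,w}\iint W_{vw}\,d\eta_v\,d\eta_w.$$

To solve (16), use the norm $\max_v\|g_v\|_\varrho$ with $\varrho\ge C$. At $t=0$, $g=0$, the derivative of the left side is
$$g\mapsto g-\mathcal P\bar g+O(\varrho^{-2})g,\qquad\bar g_w=\int g_w\,d\rho_w,\quad\mathcal P_{vw}=\frac{d_w(A_{vw}-1)}{a_v}.$$
The matrix $\operatorname{diag}(a_vd_v/K)(I-\mathcal P)$ is the inverse covariance of the node means under $P$. As in (13), it is at least $cd^2$. Since $\mathcal P$ has entries $O(1/K)$, the identity $(I-\mathcal P)^{-1}=I+\mathcal P+\mathcal P(I-\mathcal P)^{-1}\mathcal P$ gives
$$[(I-\mathcal P)^{-1}]_{vw}=1_{v=w}+O(1/K).\tag{17}$$
The derivative therefore has a uniformly bounded inverse.

After division by $\varrho$, the left side of (16) is a uniformly bounded holomorphic function of $(g/\varrho,t\varrho)$ in a fixed ball. The implicit function theorem gives a unique small holomorphic solution, with
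$$\|g_v\|_\varrho\le C|t|\varrho^2\qquad(C\le\varrho\le c/|t|).\tag{18}$$
Uniqueness and $F_{-t}(-u)=F_t(u)$ show that $\mathcal F$ is even. Taking $\varrho$ constant gives $\mathcal F=O(Kd^2)$ on a fixed disc. Writing superscripts for Taylor coefficients in $t$, we get
$$\mathcal F(t_0)=t_0^2\mathcal F^{(2)}+O(d^2/K).\tag{19}$$

### C. The central integral

Let $\Omega=[-R,R]^D$, so that $P(\Omega^c)\le CDe^{-cdR^2}$. In this subsection $E$ is the expectation under $P$ conditioned on $\Omega$. Write
$$Y_t=\sum_{a,b\ge1}X_a^Tw_{ab}X_b,\qquad X_a=\Big(\int u^a\,d\eta_v\Big)_v.$$
By (18) and Cauchy's estimates, $w_{ab}$ is the sum of two matrices:

- a diagonal matrix with entries at most $(C|t|)^{a+b}$;
- a matrix with entries at most $K^{-1}(C|t|)^{\max(1,a+b-2)}$.

On ordered configurations, the Hessian of $-\log F_0$ is at least $cd$. By (P1), $X_a$ has the concentration property with constant $(CR)^a$.

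By (17), $u_v$ has a GUE law under $P$, except that the variance of its mean is multiplied by $1+O(1/K)$. Thus (P3) gives $|EX_{a,v}|\le(CR)^a$. The first two GUE moments equal those of the semicircle, so $EX_{a,v}=O(1/K)$ for $a\le2$.

Apply (P2) to the centered quadratic part of $Y_{t_0}$ and (P1) to its linear part. We find that $Y_{t_0}-EY_{t_0}$ has subexponential norm at most $R^CK^{-1/2}$. The same bound holds for $t_0Y^{(1)}$. Hence
$$Ee^{Y_{t_0}}=e^{EY_{t_0}}\big(1+O(K^{-1/3})\big),\qquad E|e^{Y_{t_0}}|\le2|Ee^{Y_{t_0}}|.\tag{20}$$

The function $EY_t$ is even and is $O(KR^C)$ for $|t|\le c/R$. Therefore $EY_{t_0}=t_0^2EY^{(2)}+O(R^C/K)$.

The Taylor coefficients of $g$ in $t$ are polynomials, by (18). The substitution thus preserves the formal expansion of $\log(\int F_t/\int F_0)$. Comparing coefficients of $t^2$ gives
$$K\mathcal C=\mathcal F^{(2)}+E_PY^{(2)}+\tfrac12E_P(Y^{(1)})^2.$$
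Only $X_1,X_2,X_3$ occur here, and their entries have bounded second moments. It follows that $\mathcal C=O(d^2)$ and
$$\mathcal F(t_0)+EY_{t_0}=\mathcal C+\mathcal F(t_0)-t_0^2\mathcal F^{(2)}+O(R^C/K).\tag{21}$$

### D. The rest of the contour

In (14), deform each contour to $u+\beta(u/R)g_v(u)$. Here $t=t_0$, and $\beta$ is a smooth cutoff equal to 1 on $[-1,1]$ and supported in $[-2,2]$. The integrand is holomorphic in each variable where that variable moves. By (18), each angle moves by $O(R^2/K)$. By (19)–(21), the part parametrized by $\Omega$ has modulus $Ze^{O(d^2)}$.

Let $\mathcal B=\{\sum u_{vi}^2\le C_2Kd\}$. For large $C_2$, (12) and (15) show that $\mathcal B^c$ contributes $O(Ze^{-Kd^2})$.

It remains to bound $\mathcal B\setminus\Omega$. Drop the bounded factor $S'/D$, which equals 1 on $\Omega$. Fix all coordinates but one, called $u$. Let $f(u)$ be the modulus of the product of the factors involving $u$, with $e^{-S^2/2}$ divided by its value when $u$ is omitted.

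On $\mathcal B$, the other coordinates contribute $O(d\sqrt K)$ to $S$. So (12) gives
$$f(u)\le e^{-cdu^2+Cd|u|+Cd}.$$

Now let $|u|\le1$. The Gaussian factor and the link factors whose other angle lies in $[-1,1]$ have product at least $e^{-Cd}$. Only $O(d)$ factors remain. Each is comparable to the distance from a fixed point to a curve traversed at speed $\asymp t_0$, so its logarithm has average at least $-C\log K$. Jensen's inequality gives $\int_{-1}^1f\ge K^{-Cd}$.

Moving $u$ from $|u|>R$ into $[-1,1]$ keeps a configuration in $\mathcal B$. Summing over coordinates, $\mathcal B\setminus\Omega$ carries at most a fraction $De^{-cdR^2}$ of the absolute integral over $\mathcal B$. By (20), it is negligible. We conclude that
$$\log\mathcal N=\mathcal H+\log Z+\operatorname{Re}\big(\mathcal F(t_0)+EY_{t_0}\big)+O(K^{-1/3}).\tag{22}$$
Theorem 1 follows from (19) and (21). ∎

## Appendix C. Proof of Theorem 2

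By symmetry, assume $d\le m\le n$. Put
$$L=Kmd,\qquad\kappa=\frac m{Kd},\qquad\alpha=\frac dm\le1,$$
so that $K\kappa\alpha=1$.

### A. The range $\kappa\ge\epsilon$

The network is $\epsilon$-balanced, with transmitter share $\lambda=\mu/r$. Let $A=\lambda(1-\lambda)$, and orient links from transmitter to receiver. Wick's rule gives, up to $O(1/K)$ uniformly in $d$,
$$E\sum_v\sum_{i<j}(\theta_{vi}-\theta_{vj})^2=\frac{2K(d^2-1)}{Ar},\qquad E{\sum}^*\vartheta^4=\frac{K(10d^2+2)}{A^2r},$$
$$E\Big({\sum}^*\vartheta^3\Big)^2=\frac{K(42d^2+6)}{A^3r}.$$
For the last formula, split the sum into four orthogonal parts: cubic in the traceless matrices, linear in the node means, mixed, and Wick-cubic in the means. In units of $K/(A^3r)$ their variances are, respectively,
$$\frac{6(d^2-1)(d^2-4)}{d^2},\qquad36d^2,\qquad\frac{36(d^2-1)}{d^2},\qquad\frac{12}{d^2}.$$
Consequently,
$$\mathcal C=\frac Kr\cdot\frac{1-A-(2+A)d^2}{6A}+O(1/K).$$

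The link graph has $r(r^2-1)^{K-1}/K$ spanning trees. With $G=1!\cdots(d-1)!\,(2\pi)^{-d/2}(Ard)^{-d^2/2}$, this gives
$$Z=G^{2K}\sqrt{2\pi AKrd^2}\,\big(1+O(1/K)\big).$$
Stirling's formula for the Barnes function gives
$$\log\mathrm{PP}=\log G+d^2p+\frac{1-A}{12Ar}+O(K^{-2}),$$
$$p=\tfrac12\big(\Phi_0+rh(\lambda)+\log Ar\big)+\tfrac34=rh(\lambda)-\frac{1-A}{6Ar}+O(K^{-2}).$$

The maps $T_v$ depend only on $K$, $\mu$ and the side of $v$, so $\mathcal F/d^2$ is independent of $d$. Combining the formulas above with (19), (21) and (22) gives
$$\log(\mathcal N/\mathcal N_0)=d^2\mathcal E_1(K,\mu)+O_\epsilon(K^{-1/3}),\qquad\mathcal E_1=-\tfrac12+O_\epsilon(1/K).\tag{23}$$

We now identify $\mathcal E_1$. Let $\rho$ and $\sigma$ be the images of the semicircle law under $z_ve^{it_0T_v}$ for a transmitter $v$ and $-z_we^{it_0T_w}$ for a receiver $w$.

Add the equilibrium equation of the semicircle to (16). Its derivative then says that the total force on each transported measure vanishes. When we integrate and sum over nodes, the pair forces cancel, leaving $\sum_v\int T_v\,d\rho_v=0$. The factor $e^{-S^2/2}$ thus drops out, and the force equations are exactly (9).

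On a circle of radius $Ct_0z_v$ about $z_v$, the function $g$ of Lemma 2 has size $\asymp\sqrt K$ and winds once, while $\tilde g=O(1)$. By (10), $\zeta$ winds once too.

Let $d\to\infty$ in (22). The term $EY_{t_0}$ stays bounded, and $d^{-2}\log Z$ tends to the Gaussian energy functional at the semicircle laws [14]. Adding $\mathcal H$ and $\operatorname{Re}\mathcal F(t_0)$ gives $d^{-2}\log\mathcal N\to KI(\rho,\sigma)=K\Phi$. Hence $\mathcal E_1=\mathcal E$.

### B. One-node estimates

For small $\kappa$ we work algebraically. On symmetric power series in $x_1,\dots,x_d$, define the linear functional
$$\mathbb EF=\Lambda[e^{m\sum x_i}F]\big/\Lambda[e^{m\sum x_i}].$$
It is not positive. Up to normalization, it is the residue at 0 of $F\prod_{i<j}(x_i-x_j)^2\prod_ie^{mx_i}x_i^{-M}$.

Define a functional $\rho$ on power series by
$$\rho(x^j)=\int_0^1[z^0]\Big(1+\alpha-2\alpha s+z-\frac{\alpha s(1+\alpha-\alpha s)}z\Big)^jds.$$
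This is a polynomial in $\alpha$, bounded by $C^j$ for $|\alpha|\le2$. Put $\eta(f)=\sum_if(x_i)-d\rho(f)$ and $\eta^\circ=\eta-\mathbb E\eta$.

**Lemma 3.** For an absolute radius $R_0$, and $\|f\|=\|f\|_{R_0}$,
$$|\mathbb E\eta(f)|\le C\alpha\|f\|,\qquad|\mathbb Ee^{\eta^\circ(f)}|\le\exp\min\big(C\|f\|^2,\,2d\|f\|\big).$$

*Proof.* We use a determinant representation, as in [17]. Let $J$ be multiplication by $x$ on $\mathbb C[x]/(x^M)$. Scale the monomials to an orthonormal basis in which $J=2E/m$, where
$$Ee_j=\sqrt{(j+1)(M-1-j)}\,e_{j+1}$$
is the raising operator of $\mathfrak{sl}_2$. Then $\|J\|\le2$ and $\|[J,J^*]\|\le8/m$.

By the Jacobi–Trudi identity, $\mathbb E\prod\phi(x_i)$ is proportional to the minor of $e^E\phi(J)e^E$ on the last $d$ rows and first $d$ columns. The spaces $e^E\operatorname{span}(e_0,\dots,e_{d-1})$ and $e^{E^*}\operatorname{span}(e_m,\dots,e_{M-1})$ both equal the span of the top $d$ eigenvectors of $E+E^*$. If $\Pi$ is the orthogonal projection onto that span, then
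$$\mathbb E\prod_i\phi(x_i)=\det\big(\Pi\phi(J)|_{\operatorname{ran}\Pi}\big).$$

In this eigenbasis $J$ is tridiagonal. Its diagonal entries are $(M-1-2k)/m$, and the products of opposite off-diagonal entries are $-k(M-k)/m^2$. Expand $\operatorname{tr}\Pi J^j$ over paths, and freeze the entries along each path at $k=sd$. This gives $d\rho(x^j)$ with error $O(dj^2C^j/m)$, which proves the first bound.

Let $B=f(J)$. The bound $2d\|f\|$ follows from $\|B\|\le\|f\|$. For the quadratic bound, let $\Pi_s$ project onto $e^{sB}\operatorname{ran}\Pi$, and let $V(s)$ be the logarithm of the volume expansion of $e^{sB}$ on $\operatorname{ran}\Pi$. Differentiation gives
$$V'=\operatorname{Re}\operatorname{tr}\Pi_sB,\qquad V''\le2\|[\Pi_s,B]\|_F^2.$$
The range of $\Pi_s$ consists of the polynomials of degree less than $d$, multiplied by a fixed unit. So $\Pi_s^\perp J\Pi_s$ has rank at most one, and its Frobenius norm is at most 2. Moreover,
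$$\|\Pi_sJ\Pi_s^\perp\|_F^2-\|\Pi_s^\perp J\Pi_s\|_F^2=\operatorname{tr}\Pi_s[J,J^*]\le8.$$
Hence $\|[\Pi_s,J]\|_F\le4$ and $V''\le C\|f\|^2$. Finally, $|\mathbb Ee^{\eta^\circ(f)}|\le e^{V(1)-V'(0)}$. ∎

We repeatedly use the following consequence of Cauchy's estimates. If $|\mathbb Ee^{\eta^\circ(f)}|\le e^{b\|f\|^2}$ for all $f$, then
$$\Big|\mathbb E\Big[e^{\eta^\circ(f)}\prod_{i=1}^j\eta^\circ(f_i)\Big]\Big|\le e^{2b\|f\|^2}(Cbj)^{j/2}\prod_i\|f_i\|.\tag{24}$$

Residues are invariant under $x\mapsto Tx=x(1+g(x))$. With $V(x,y)=\log\frac{Tx-Ty}{x-y}$ and $U=xg-(1+\alpha)\log(1+g)$, this reads
$$\mathbb EF=\mathbb E\Big[F(Tx)\exp\Big(\sum_{i,j}V(x_i,x_j)+m\sum_iU(x_i)\Big)\Big].\tag{25}$$

**Lemma 4.** For each $R\ge R_0$ there is $R'>R$ with the following property. If $|\alpha|\le2$ and a kernel $H(x,y)$ has $\|H\|_{R'}\le c$, there is $g$, holomorphic in $(\alpha,H)$, for which
$$U(x)+\rho_y\big[2\alpha V(x,y)+H(Tx,Ty)\big]$$
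is constant. Moreover, $\|g\|_{2R}+\|V\|_R\le C\|H\|_{R'}$.

*Proof.* The equation is
$$g=\mathsf S\big[(1+\alpha)\log(1+g)-\rho_y(2\alpha V+H(Tx,Ty))\big].$$
Take $\varrho\ge2R$ and $R'=2\varrho$. On the ball $\|g\|_\varrho\le1/4$, the bracket is Lipschitz with an absolute constant. Since $\|\mathsf S\|=1/\varrho$, the map is a contraction for large $\varrho$. ∎

**Lemma 5.** For an absolute radius $R_1$, we have $|\mathbb Ee^{\eta^\circ(f)}|\le\exp(C\alpha\|f\|_{R_1}^2)$.

*Proof.* If $\|f\|_{R_1}\le cm$, apply Lemma 4 with $R=R_0$ and $H=f(x)/m$. By (25), $\mathbb Ee^{\eta^\circ(f)}$ is a nonzero multiple of $\mathbb Ee^{V(\eta,\eta)}$. By Lemma 3 and (24), the latter is within $1/2$ of 1 when $c$ is small.

Thus $\log\mathbb Ee^{\eta^\circ(f)}$ is holomorphic on this ball. It vanishes to second order at 0, and its real part is at most $2cdm$. The Borel–Carathéodory inequality proves the claim on the ball of half the radius. Outside that ball, $2d\|f\|\le C\alpha\|f\|^2$. ∎

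### C. The range $\kappa\le\kappa_0$

Here $\kappa_0$ is a small absolute constant. Extend $\mathbb E$ to all $2K$ nodes as a product. Let $X=\sum x_{li}$ and $X'=\sum y_{kj}$, let $\mathsf H=\prod_{i\le d,\,j\le m}(i+j-1)$, and define
$$\mathcal A(w)=\mathbb E\Big[e^{-wXX'}\prod_{k\ne l}\prod_{i,j}(1+wx_{li}y_{kj})\Big].$$
This is a polynomial of degree at most $L$. Since $\Lambda[e^{m(X+X')}]=m^{2L}\mathsf H^{-2K}$, comparing homogeneous parts in (8) gives
$$\mathsf H^{2K}\mathcal N=\sum_j(L-j)!\,m^{2j}[w^j]\mathcal A=L^{L+1}\int_0^\infty(se^{-s})^L\mathcal A(\kappa/s)\,ds.\tag{26}$$

Let $w=\kappa z$ with $|z|\le20$. Apply (25) at every node, using Lemma 4 with $R=R_1$ and
$$H=\kappa^{-1}\big(\log(1+wxy)-wxy\big)-\alpha\log(1+wxy)=O(\kappa).$$
The terms linear in the $\eta$'s cancel, and we obtain
$$\mathcal A(\kappa z)=e^{LF(\kappa,\alpha,z)}\,\mathbb Ee^Y,\qquad Y=\sum_kY_k+B(\bar\eta,\bar\eta').$$
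Here $F$ is holomorphic and vanishes at $\kappa=0$. Each $Y_k$ is a quadratic form of norm $O(\kappa)$ in the two functionals $\eta_k,\eta'_k$ of user $k$. The bilinear form $B$ has norm $O(\kappa^2)$, and bars denote sums over users.

Since $\kappa\alpha=1/K$, Lemmas 3 and 5 and (24) show that
$$\Theta=\mathbb E\exp\big(\xi(Y_k-\mathbb EY_k)+\eta_k^\circ(f)+\eta_k'^\circ(f')\big)$$
has modulus at most $Ce^{C\alpha(\|f\|^2+\|f'\|^2)}$ for $|\xi|\le cK$. As $\Theta-1$ vanishes to second order at the origin, the Schwarz lemma improves this to
$$|\Theta|^K\le\exp\big(C|\xi|^2/K+C\kappa^{-1}(\|f\|^2+\|f'\|^2)\big).$$

Now let $|\xi|\le c\kappa^{-1/2}$, which is at most $c\sqrt K$. Since $\|\mathbb E\bar\eta\|\le C/\kappa$, the terms of $\xi B$ linear in $\bar\eta^\circ,\bar\eta'^\circ$ correspond to $\|f\|,\|f'\|\le C\sqrt\kappa$. Expanding the exponential of the bilinear term and applying (24) gives a convergent geometric series. Hence $|\mathbb Ee^{\xi(Y-\mathbb EY)}|\le C$ on this disc. A second use of the Schwarz lemma gives
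$$\mathbb Ee^Y=e^{\mathbb EY}\big(1+O(\kappa)\big).$$

The same estimates show that $\mathbb EY$ is bounded. Replacing the kernels of $Y_k$ and $B$ by their leading terms in $\kappa$ changes it by $O(\kappa)$. Because $K\kappa=1/\alpha$, what remains depends only on $d$, $m$ and $z$.

We can now apply Laplace's method to (26). The range $s<1/10$ is negligible, by the maximum principle for the polynomial $s^L\mathcal A(\kappa/s)$. On the rest, $\log s-s+F(\kappa,\alpha,1/s)$ has a unique nondegenerate maximum at $1+O(\kappa)$, which depends holomorphically on $(\kappa,\alpha)$. Since $1/L\le\kappa$,
$$\log(\mathsf H^{2K}\mathcal N/L!)=L\kappa^2F_1(\kappa,\alpha)+\gamma_1(d,m)+O(\kappa)\tag{27}$$
with $F_1$ holomorphic. The term of order $L\kappa=m^2$ has been absorbed in $\gamma_1$.

To find $\gamma_1$, fix $d,m$ and let $K\to\infty$. We have $\mathbb E\sum_ix_i=d$ and $\mathbb E\sum_ix_i^2=d(m-d)/m$. Expanding coefficientwise in $z$, and using that $\mathcal A(\kappa z)$ stays bounded,
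$$\mathcal A(\kappa z)\to\exp\big(-zmd-z^2(m-d)^2/2\big).$$
Thus $\gamma_1=-(m^2+d^2)/2$.

On the other hand,
$$\log\frac{\mathsf H^{2K}\mathcal N_0}{L!}=L\log\frac rK+2K\sum_{i\le d,\,j\le m}\log\Big(1+\frac{i-j}{rd}\Big)-\sum_{i<L}\log\Big(1-\frac i{Krd^2}\Big).$$
Replacing the sums by integrals, with the midpoint rule for the first, costs $O(\kappa)$. The result has the form (27), with $-m^2/2$ in place of $\gamma_1$. Subtracting, we obtain a function $F_2$, holomorphic for small $|\kappa|$ and $|\alpha|<2$, such that
$$\log\frac{\mathcal N}{\mathcal N_0}=d^2\Big(-\frac12+\frac{F_2(\kappa,\alpha)}{K\alpha^3}\Big)+O(\kappa).\tag{28}$$

### D. Joining the two ranges

Both (23) and (28) hold when $\kappa_0/2\le\kappa\le\kappa_0$ and $K$ is large. Letting $d\to\infty$ shows that the bracket in (28) equals $\mathcal E$ at every rational $\mu$ in this range. For fixed $K$, both are real analytic in $\mu$. They therefore agree throughout $1\le\mu\le\kappa_0K$.

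For each fixed rational $\kappa$ in the overlap, (23) gives $F_2=O(\alpha^3)$ along $\alpha=1/(K\kappa)\to0$. Hence $F_2/\alpha^3$ is holomorphic, and $\mathcal E=-1/2+O(1/K)$ for all $\mu$.

Finally, $\log(\mathcal N/\mathcal N_0)-d^2\mathcal E$ is $O(\epsilon)$ when $\kappa\le\epsilon\le\kappa_0$, and is $O_\epsilon(K^{-1/3})$ when $\kappa\ge\epsilon$. It thus tends to zero uniformly. ∎

## Appendix D. Proof of Theorem 3

Here $\mu=\nu=r/2$. We keep the unit circles in (2) and change the sign of the receive eigenvalues. We first maximize $I$ over probability measures on the circle, and then show that sign changes of the integrand are negligible.

### A. The maximizer

A maximizer $(\rho,\sigma)$ exists by upper semicontinuity. Fix $|z|<1$, and vary both measures along the real and imaginary parts of the field $\dot\theta=(z+e^{i\theta})/(z-e^{i\theta})$. Stationarity gives $g^2+rg\tilde g+\tilde g^2=\gamma$, so (10) holds in the disc.

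Since $\operatorname{Re}g<0$ and $\operatorname{Re}\tilde g<0$, the function $\zeta$ maps the disc into
$$\mathcal D=\{\operatorname{Re}\zeta<0,\ q^{-1}<|\zeta|^2<q\},$$
with $\zeta(0)=-1$. In particular, $\rho$ and $\sigma$ have bounded densities.

These densities satisfy $\rho\sigma=0$ almost everywhere. Otherwise one of the perturbations $\pm(f,-f)$, with $f$ small and of mean zero, would increase $I$, because $r>2$. So the boundary values of $\zeta$ lie in $\partial\mathcal D$.

Let $\zeta_*$ be the Riemann map onto $\mathcal D$ with $\zeta_*(0)=-1$ and $\zeta_*'(0)>0$. Then $\zeta=\zeta_*\circ B$ for an inner function $B$ with $B(0)=0$. Moreover $\{\rho>0\}=B^{-1}(\Gamma_1)$, where $\Gamma_1$ is the arc that $\zeta_*$ maps to the inner semicircle.

We show that $\{\rho>0\}$ is an arc, by combining polarization with Kato's inequality. The continuous potentials
$$U=2\phi_\rho+r\phi_\sigma,\qquad\tilde U=2\phi_\sigma+r\phi_\rho$$
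equal their maxima on the supports of $\rho$ and $\sigma$, respectively.

Fix a half circle, and let $*$ be reflection in its diameter. On the half circle put $a=\rho-\rho^*$ and $b=\sigma^*-\sigma$. Let $G$ be the operator with positive kernel $\log(|x-y^*|/|x-y|)$. Then
$$w=U-U^*=G(rb-2a),\qquad\tilde w=\tilde U^*-\tilde U=G(ra-2b)$$
satisfy $aw\ge0$ and $b\tilde w\ge0$. The odd parts of $\rho,\sigma$ contribute $\frac14(\langle a,w\rangle+\langle b,\tilde w\rangle)$ to $I$.

We have $G=\pi\int_0^\infty P_t\,dt$, where $P_t$ is the Poisson semigroup on odd functions. Its kernel on the half circle is positive, and $P_t(x,y)/t$ has a positive limit for $x\neq y$. Choose a sign function $\varsigma$ with $\varsigma a=|a|$ and $\varsigma w=|w|$. Then
$$|w|-P_t|w|\le\varsigma(w-P_tw).$$
Divide by $t$, pair with $G|a|$, and let $t\to0$. This gives
$$\langle a,w\rangle\le\langle|a|,G(r|b|-2|a|)\rangle.$$
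By Fatou's lemma, the inequality is strict if $a$ takes both signs and $w\not\equiv0$. The same holds for $b$ and $\tilde w$.

Replacing $(a,b)$ by $(|a|,|b|)$ only swaps density values at reflected points, so it cannot increase $I$. If $a$ took both signs, we would therefore have $w\equiv0$. Then $b=2a/r$ would take both signs and $\tilde w\not\equiv0$, a contradiction. So $a$ has constant sign.

Rotate so that $\int x\,d\rho\ge0$. Then $a\ge0$ on every half circle containing 1, so $\rho$ is a nonincreasing function of $|\arg x|$. Thus $\{\rho>0\}$ is an arc centered at 1.

The harmonic measure of this arc at $z$ equals that of $\Gamma_1$ at $B(z)$. Taking $z=0$ shows that the two arcs coincide. The harmonic measure of an arc is the real part of a univalent function, so $B(z)=z$.

The maximizer is therefore unique up to rotation. Since $\zeta_*(-z)=1/\zeta_*(z)$, the measure $\sigma$ is the reflection of $\rho$ in the imaginary axis, and $\Gamma_1$ lies in the open right half circle. By Schwarz reflection, $\zeta$ maps the complement of the two arcs conformally onto an annulus. Lemma 2 gives $\max I=\Phi$.

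### B. The sign of the integrand

The large-deviation functional of the absolute integrand in (2) is
$$\frac1r\sum_{k\ne l}I(\rho_l,\sigma_k).$$
Its maximum is $K\Phi$. Since the link graph is connected, the maximum is attained only at common rotations of $(\rho,\sigma)$.

The usual log-gas argument [14, Section 2.6] applies: truncate the logarithms for the upper bound, and use Jensen's inequality with independent samples from $\rho,\sigma$ for the lower bound. The absolute integral is thus $\exp(Kd^2\Phi+o(d^2))$. Under the normalized absolute integrand, the empirical measures approach the set of maximizers in probability.

The difference $U-\tilde U=(r-2)(\phi_\sigma-\phi_\rho)$ is negative on the open left half circle, and has nonzero derivative at $\pm i$. Since $\max U=\max\tilde U$, there is $c>0$ such that $U\le\max U-4c$ on a closed arc $\Gamma'$ slightly larger than that half circle.

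Condition on all eigenvalues except one transmit eigenvalue, and suppose their empirical measures are close to $(\rho,\sigma)$. The remaining eigenvalue has density proportional to $e^{dU_d}$, where $U_d$ is the empirical potential. Upper semicontinuity gives $U_d\le\max U-3c$ on $\Gamma'$. Continuity of $\phi_\rho$ gives $\int U_d\,d\rho\ge\max U-c$. By Jensen's inequality, the conditional probability of $\Gamma'$ is $O(e^{-cd})$. The same argument applies to receive eigenvalues.

Take a union bound over eigenvalues and over a finite net of rotations. With probability $1-o(1)$, all transmit eigenvalues lie in an open half circle and all sign-changed receive eigenvalues lie in the opposite one.

There the integrand of (2) is the Haar density times a product of factors $2\cos(\vartheta/2)$ with $|\vartheta|<\pi$, so it is positive. Hence $\mathcal N$ is asymptotic to the absolute integral, which proves (7). ∎
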